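# Ergodic full measures for countably many observables: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holanda recently proved that a uniformly attainable vector of countably many Birkhoff averages has a unique ergodic full measure, under a tail condition and a uniqueness condition. We prove this theorem by minimizing the pressure over a cube and closing one chain of inequalities. The proof uses no finite-dimensional multifractal theory, no stability theorem for equilibrium states and no conditional variational principle. We also give short proofs of the accompanying conditional variational principles and of Holanda's two main examples.

## 1. Introduction

### Setting

Let $T$ be a continuous map of a compact metric space $X$. Let $\mathcal M$ be the set of invariant probability measures, with the weak\* topology. We write $h(\mu)$ for metric entropy, $P$ for topological pressure and $h_{\rm top}(Z)$ for Bowen's entropy of $Z\subset X$. We also write $\mu(f)=\int f\,d\mu$ and $S_nf=\sum_{k<n}f\circ T^k$. Throughout we assume:

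* $h_{\rm top}(X)<\infty$, and $h$ is upper semicontinuous on $\mathcal M$;
* $T$ is *saturated*: $h_{\rm top}(G_\mu)=h(\mu)$ for all $\mu\in\mathcal M$, where $G_\mu$ is the set of $\mu$-generic points.

The *permissible systems* of [H] are defined by these assumptions and one more: the potentials with a unique equilibrium state are dense in $C(X)$.

Fix $\Phi=(\phi_j)_{j\ge1}$ with $\phi_j\in C(X)$, and fix $\alpha\in\mathbb R^{\mathbb N}$. Put $f_j=\phi_j-\alpha_j$ and
$$
C_\alpha=\{x:\ \tfrac1nS_nf_j(x)\to0\text{ for all }j\},
$$
$$
\mathcal M_N(\alpha)=\{\mu\in\mathcal M:\ \mu(f_j)=0\text{ for }j\le N\},\qquad \mathcal M(\alpha)=\bigcap_N\mathcal M_N(\alpha).
$$
A *full measure* for $\alpha$ is a measure $\mu\in\mathcal M(\alpha)$ with $\mu(C_\alpha)=1$ and $h(\mu)=h_{\rm top}(C_\alpha)$.

For $R>0$ let $Q_R=[-R,R]^{\mathbb N}$, with the product topology, and let $\psi_q=\sum_jq_jf_j$. Holanda's hypotheses are the following.

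* **(A1)** $\alpha\in\mathcal W(R)$. This means that for every $N$ there are $q_1,\dots,q_N\in[-R,R]$ such that $\sum_{j\le N}q_j\phi_j$ has a unique equilibrium state, and this state lies in $\mathcal M_N(\alpha)$.
* **(A2)** $\varepsilon_N:=\sup_{q\in Q_R}\big\|\sum_{j>N}q_jf_j\big\|_\infty\to0$.
* **(A3)** Every $\psi_q$ with $q\in Q_R$ has a unique equilibrium state.

The main existence theorem of [H] is its Theorem 2. It states that, for a permissible system satisfying (A1)–(A3), the vector $\alpha$ has a unique ergodic full measure, and $h_{\rm top}(C_\alpha)=P(\psi_{q^*})$ for some $q^*\in Q_R$. We prove it in a slightly sharper form.

**Theorem A.** *Assume* (A1) *and* (A2). *Then*
$$
h_{\rm top}(C_\alpha)=\min_{q\in Q_R}P(\psi_q).
$$
*Let $q^*$ be any minimizer. If $\psi_{q^*}$ has a unique equilibrium state, as it does under* (A3), *then this state is ergodic and is the unique full measure for $\alpha$.*

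### Previous work

For finitely many observables, full measures were obtained from differentiability of the pressure by Barreira and Saussol [BS] and by Barreira, Saussol and Schmeling [BSS]. Climenhaga [Cl] extended their entropy formulas to all continuous observables. Conditional variational principles for infinitely many observables appear in Pfister–Sullivan [PS] and Fan–Liao–Peyrière [FLP]; see also Takens–Verbitskiy [TV].

To our knowledge, the only proof of the countable existence theorem is the one in [H]. It has five steps.

1. The measures $\nu_N$ given by (A1) are identified as full measures for the truncated level sets.
2. A subsequence of their potentials is shown to converge uniformly.
3. The stability theorem for equilibrium states [K, Theorem 4.2.11] gives convergence of the measures.
4. Their entropies are shown to converge.
5. The limit is identified with $h_{\rm top}(C_\alpha)$ by [H, Theorem 1], which rests on [H, Lemma 1] and [PS, Proposition 7.1].

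### What is new

We choose the potential first, as a minimizer of the pressure. Every $\nu_N$ then has entropy at least the minimum pressure, and this one-sided bound is enough. We never need the approximating potentials or entropies to converge, and truncated level sets do not appear. From [H] we keep the compactness of $Q_R$ and the observation that a full measure is an equilibrium state. Section 2 contains the whole proof.

The other two sections are not needed for Theorem A.

* Section 3 derives the conditional variational principles [H, Theorem 1] from one penalized maximization, without the interiority assumption made there. One clause of that theorem needs "dense set" to mean "dense linear subspace". We show that it is false otherwise.
* Section 4 obtains both main examples [H, Theorems 6 and 7] from one family of cylinders, without subactions or induced systems.

## 2. Proof of Theorem A

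### Background

Let $d_n(x,y)=\max_{k<n}d(T^kx,T^ky)$, and let $B_n(x,\epsilon)$ be the open $d_n$-ball. By definition,
$$
P(\psi)=\sup_{\epsilon>0}\limsup_{n}\frac1n\log Z_n(\psi,\epsilon),\qquad Z_n(\psi,\epsilon)=\sup_E\sum_{x\in E}e^{S_n\psi(x)},
$$
where $E$ ranges over the $(n,\epsilon)$-separated sets. Also $h_{\rm top}(Z)=\lim_{\epsilon\to0}h_{\rm top}(Z,\epsilon)$. Here $h_{\rm top}(Z,\epsilon)$ is the infimum of those $s\ge0$ such that, for every $N$, the set $Z$ has countable covers by balls $B_{n_i}(x_i,\epsilon)$ with $n_i\ge N$ and $\sum_ie^{-sn_i}$ arbitrarily small.

We use only the following textbook facts [W].

* Birkhoff's ergodic theorem.
* The variational principle, $P(\psi)=\sup_{\mu\in\mathcal M}\{h(\mu)+\mu(\psi)\}$. In particular, $P$ is continuous on $C(X)$.
* The set $\mathcal M$ is compact, its extreme points are the ergodic measures, and $h$ is affine. Hence a unique equilibrium state is extreme, and so ergodic.

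The following covering bound is standard (compare [Cl, §2.4]). We include its proof.

**Lemma 1.** *Let $\psi\in C(X)$ with $P(\psi)\ge0$. If $\liminf_n\frac1nS_n\psi\ge0$ on $Z$, then $h_{\rm top}(Z)\le P(\psi)$.*

*Proof.* Fix $\epsilon,\eta>0$. Let $E_n$ be a maximal $(n,\epsilon)$-separated subset of $\{S_n\psi\ge-n\eta\}$. For large $n$,
$$
\#E_n\le e^{n\eta}Z_n(\psi,\epsilon)\le e^{n(P(\psi)+2\eta)}.
$$
For each $N$, the balls $B_n(y,2\epsilon)$ with $n\ge N$ and $y\in E_n$ cover $Z$. With $s=P(\psi)+3\eta$ and $N$ large,
$$
\sum_{n\ge N}\#E_n\,e^{-sn}\le\sum_{n\ge N}e^{-n\eta},
$$
which tends to $0$ as $N\to\infty$. Thus $h_{\rm top}(Z,2\epsilon)\le P(\psi)+3\eta$. Let $\epsilon,\eta\to0$. ∎

### The proof

**The potential.** By (A2), the map $q\mapsto\psi_q$ from $Q_R$ to $C(X)$ is a uniform limit of continuous maps. Since $Q_R$ is compact, $P(\psi_q)$ attains a minimum $m$. Let $\psi=\psi_{q^*}$ attain it. The function $\psi$ is a uniform limit of finite linear combinations of the $f_j$, so
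$$
\mu(\psi)=0\ \text{ for }\mu\in\mathcal M(\alpha),\qquad \tfrac1nS_n\psi\to0\ \text{ on }C_\alpha. \tag{1}
$$

**The measure.** Adding a constant to a potential does not change its equilibrium states. So (A1) gives $q^N\in Q_R$, zero beyond coordinate $N$, and an equilibrium state $\nu_N\in\mathcal M_N(\alpha)$ of $\psi_{q^N}$. Since $\nu_N(\psi_{q^N})=0$,
$$
h(\nu_N)=P(\psi_{q^N})\ge m .
$$
Let $\nu$ be any limit point of $(\nu_N)$. Then $\nu\in\mathcal M(\alpha)$, and $h(\nu)\ge m$ by upper semicontinuity.

**The chain.** We have $G_\nu\subset C_\alpha$, and $P(\psi)\ge h(\nu)\ge0$ by (1). Saturation, (1) and Lemma 1 give
$$
m\le h(\nu)=h_{\rm top}(G_\nu)\le h_{\rm top}(C_\alpha)\le P(\psi)=m. \tag{2}
$$
This proves the formula for $h_{\rm top}(C_\alpha)$.

By (1) and (2), a measure in $\mathcal M(\alpha)$ is an equilibrium state of $\psi$ exactly when its entropy is $h_{\rm top}(C_\alpha)$. Thus $\nu$ is an equilibrium state, and so is every full measure. If $\psi$ has only one equilibrium state, then $\nu$ is ergodic, and Birkhoff's theorem gives $\nu(C_\alpha)=1$. So $\nu$ is a full measure, and there is no other. ∎

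**Remarks.**

1. The proof gives the rate $0\le h(\nu_N)-h_{\rm top}(C_\alpha)\le\varepsilon_N$. Indeed, $h(\nu_N)+\nu_N(\psi)\le m$ and $|\nu_N(\psi)|\le\varepsilon_N$.
2. Under (A3), saturation can be dropped. The inequality $h(\nu)\ge m$ already makes $\nu$ the equilibrium state of $\psi$, so $\nu(C_\alpha)=1$. In (2) one then uses Bowen's inequality $h(\nu)\le h_{\rm top}(Z)$, valid whenever $\nu(Z)=1$ [B1, Theorem 1].

## 3. The conditional variational principles

Write $\mu(\Phi)=(\mu(\phi_j))_j$ and $\operatorname{Rot}(\Phi)=\{\mu(\Phi):\mu\in\mathcal M\}$. A point of $\operatorname{Rot}(\Phi)$ is *pseudo-interior* if, for every $N$, its projection to $\mathbb R^N$ is interior to the projection of $\operatorname{Rot}(\Phi)$. Put
$$
\kappa(y,z)=\sum_j2^{-j}\min\{1,|y_j-z_j|\},\qquad C_\alpha^\delta=\{x:\ \limsup_k\kappa(\tfrac1kS_k\Phi(x),\alpha)\le\delta\}.
$$

**Theorem B.** *Let $\alpha\in\operatorname{Rot}(\Phi)$, and put*
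$$
H=\max_{\mathcal M(\alpha)}h,\qquad H_N=\max_{\mathcal M_N(\alpha)}h,\qquad I_N=\inf_{q\in\mathbb R^N}P\Big(\sum_{j\le N}q_jf_j\Big).
$$

(a) *We have $h_{\rm top}(C_\alpha)=H=\lim_NH_N=\lim_NI_N=\lim_{\delta\to0}h_{\rm top}(C^\delta_\alpha)$.*

(b) *Suppose that every element of some dense linear subspace $\mathcal U\subset C(X)$ has a unique equilibrium state. Then for every $\delta>0$ there is an ergodic $\mu$ with $\mu(C_\alpha^\delta)=1$, $\kappa(\mu(\Phi),\alpha)<\delta$ and $|h(\mu)-h_{\rm top}(C_\alpha)|<\delta$.*

In [H], the last two limits in (a), and part (b), are stated for pseudo-interior $\alpha$. The proof there quotes [PS], [Cl] and [B1].

We use the classical quadratic penalty method instead. The fact that a maximizer of a nonlinear functional is an equilibrium state for its linearization is familiar from nonlinear thermodynamic formalism [BKL]. Given (a), part (b) also follows from a theorem of Comman [Co], whose proof uses the Brøndsted–Rockafellar theorem.

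**Lemma 2.** *For $1\le j\le n$, let $g_{nj}\in C(X)$ satisfy $\|g_{nj}-f_j\|_\infty\le n^{-2}$. Then there are $u_n\in\operatorname{span}\{g_{n1},\dots,g_{nn}\}$ and equilibrium states $\mu_n$ of $u_n$ such that*
$$
P(u_n)\le h(\mu_n),\qquad h(\mu_n)\to H,\qquad\mu_n(f_j)\to0\ \text{ for every }j.
$$

*Proof.* Let $\mu_n\in\mathcal M$ maximize the upper semicontinuous function
$$
F_n(\mu)=h(\mu)-n\sum_{j\le n}\mu(g_{nj})^2,
$$
and put $u_n=-2n\sum_{j\le n}\mu_n(g_{nj})\,g_{nj}$. Since $h$ is affine, for every $\mu\in\mathcal M$ we have
$$
0\ge\frac{d}{dt}\Big|_{t=0^+}F_n\big((1-t)\mu_n+t\mu\big)=h(\mu)+\mu(u_n)-h(\mu_n)-\mu_n(u_n).
$$
So $\mu_n$ is an equilibrium state of $u_n$. As $\mu_n(u_n)\le0$, we get $P(u_n)\le h(\mu_n)$.

Testing $F_n$ on a measure of entropy $H$ in $\mathcal M(\alpha)$ gives $F_n(\mu_n)\ge H-n^{-2}$. Hence
$$
h(\mu_n)\ge H-n^{-2},\qquad n\,\mu_n(g_{nj})^2\le h_{\rm top}(X)+1 .
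$$
The second inequality gives $\mu_n(f_j)\to0$. Every limit point of $(\mu_n)$ therefore lies in $\mathcal M(\alpha)$, and upper semicontinuity gives $\limsup_n h(\mu_n)\le H$. ∎

*Proof of Theorem B.* (a) Take $g_{nj}=f_j$. The variational principle and Lemma 2 give
$$
H\le H_n\le I_n\le P(u_n)\le h(\mu_n)\to H .
$$
Fix $n$, write $u_n=\sum_{j\le n}q_jf_j$, and put $L=\sum_{j\le n}2^j|q_j|$. Let $\delta<2^{-n}$. On $C^\delta_\alpha$ we have $\limsup_k|\frac1kS_kf_j|\le2^j\delta$ for $j\le n$. So Lemma 1 applies to $u_n+L\delta$ on $C^\delta_\alpha$. With saturation for the first inequality, we obtain
$$
H\le h_{\rm top}(C_\alpha)\le h_{\rm top}(C^\delta_\alpha)\le P(u_n)+L\delta .
$$
Let $\delta\to0$ and then $n\to\infty$.

(b) Take $g_{nj}\in\mathcal U$. Then $u_n\in\mathcal U$, so $\mu_n$ is ergodic. For large $n$ we have $\kappa(\mu_n(\Phi),\alpha)<\delta$ and $|h(\mu_n)-H|<\delta$. Birkhoff's theorem then gives $\mu_n(C^\delta_\alpha)=1$. ∎

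**Why (b) needs a subspace.** The definition in [H] asks only for a dense *set* $\mathcal U$. However, the results of [Cl] used there assume a dense subspace, and all the systems listed in [H, Remark 1] have one. With only a dense set, (b) is false.

To see this, let $T$ be the identity on $X=\{0\}\cup\{1/j:j\ge1\}$. Take $\phi_j=\mathbf 1_{\{1/j\}}$ and $\alpha_j=2^{-j}$. With the definitions of [H], recalled in Section 2, all measures and all subsets have entropy $0$, so $T$ is saturated. Functions with a unique maximum point are dense and have a unique equilibrium state. The vector $\alpha$ is pseudo-interior, because the projected rotation sets are the simplices $\{y\ge0,\ \sum y_j\le1\}$. But every ergodic $\mu$ is a point mass, so $\mu(\phi_1)\in\{0,1\}$ and $\kappa(\mu(\Phi),\alpha)\ge1/4$.

## 4. The two examples

Let $\sigma$ be the shift on sequences $x=x_1x_2\dots$ in $\{0,1\}^{\mathbb N}$, with the metric $2^{-\min\{n:\,x_n\ne y_n\}}$. It has upper semicontinuous entropy [W] and is saturated [PS, FLP]. Lipschitz potentials have unique equilibrium states [B2]. Let $A_j$ be the cylinder $[0^{j-1}1]$, and put $\mathcal W=\bigcup_R\mathcal W(R)$.

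**Theorem C.**

(a) *Let $\phi_j=4^{-j}\mathbf 1_{A_j}$ and $\alpha_j=(1-b)8^{-j}$, where $0<b<1$. Then $\sum_j(\|\phi_j\|_\infty+\operatorname{Lip}\phi_j)<\infty$ and $h_{\rm top}(C_\alpha)\ge(1-b)\log2$, but $\mu(C_\alpha)=0$ for every $\mu\in\mathcal M$.*

(b) *Let $\phi_j=\mathbf 1_{A_j}$ and $\alpha_j=c\,4^{-2^j}$, with $c$ chosen so that $\sum_j\alpha_j=1$. Then $\alpha$ has an ergodic full measure, and $0<h_{\rm top}(C_\alpha)<\log2$.*

*In both cases $\alpha$ is pseudo-interior and $\alpha\notin\mathcal W$.*

Part (a) with $b$ small gives [H, Theorem 6], and part (b) is [H, Theorem 7]. The measure of maximal entropy with prescribed frequencies of zero blocks, which we use in (b), was determined in [FLP, §5.2]. We construct it directly.

*Proof.* **Pseudo-interiority.** Call $(\mu(A_j))_j$ the frequency vector of $\mu$. The periodic orbit of $0^{k-1}1$ has frequency vector $v_k=(\frac1k,\dots,\frac1k,0,\dots)$, with $k$ nonzero entries. The fixed point $0^\infty$ has frequency vector $0$.

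Let $a$ be nonincreasing and nonnegative with $\sum a_j\le1$, and put $d_k=a_k-a_{k+1}$. Then
$$
a=\sum_kkd_k\,v_k,\qquad \sum_kkd_k=\sum_ja_j\le1,
$$
so $a$ is a frequency vector. The projection of the set of frequency vectors to $\mathbb R^N$ therefore contains the open set $\{y_1>\dots>y_N>0,\ \sum y_j<1\}$. This proves pseudo-interiority in both cases, after rescaling the coordinates in (a).

**Part (a).** We have $\operatorname{Lip}\phi_j\le2^{-j}$, which gives the summability. The set $\mathcal M(\alpha)$ consists of the invariant measures with $\mu(A_j)=(1-b)2^{-j}$ for all $j$. It contains $(1-b)\beta+b\,\delta_{0^\infty}$, where $\beta$ is the uniform Bernoulli measure. Saturation gives the entropy bound.

The sets $A_j$ partition the complement of $\{0^\infty\}$, so every measure in $\mathcal M(\alpha)$ has an atom of mass $b$ at $0^\infty$. Suppose that $\mu\in\mathcal M$ and $\mu(C_\alpha)>0$. Then $\mu(\,\cdot\mid C_\alpha)$ is invariant, and it lies in $\mathcal M(\alpha)$ by dominated convergence. But it has no atom at $0^\infty$, since $0^\infty\notin C_\alpha$. This is a contradiction.

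Finally, (A2) and (A3) hold for every $R$, by the summability. Since $\alpha$ has no full measure, Theorem A gives $\alpha\notin\mathcal W$.

**Part (b): existence.** Let $a$ be any strictly decreasing probability vector, and put $J=j$ on $A_j$. For $\mu\in\mathcal M(a)$, the function $J$ is defined almost everywhere, and $\mu(x_1=0\mid J\circ\sigma=j)=a_{j+1}/a_j$. In terms of conditional entropy,
$$
h(\mu)=H_\mu(x_1\mid x_2,x_3,\dots)\le H_\mu(x_1\mid J\circ\sigma)=E(a), \tag{3}
$$
where
$$
E(a)=\sum_j\Big(a_{j+1}\log\frac{a_j}{a_{j+1}}+d_j\log\frac{a_j}{d_j}\Big)=a_1\log a_1-\sum_jd_j\log d_j .
$$

Consider the Markov chain that moves from $j$ to $j+1$ with probability $a_{j+1}/a_j$, and to $1$ otherwise. It is irreducible with stationary law $a$, so its stationary version $(Y_n)_{n\in\mathbb Z}$ is ergodic. Let $\mu_a$ be the law of the sequence $x_n=\mathbf 1\{Y_{-n}=1\}$, $n\ge1$. Then $J(\sigma^{n-1}x)=Y_{-n}$. Thus $\mu_a$ is an ergodic element of $\mathcal M(a)$, and the Markov property gives equality in (3).

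By Theorem B(a) and Birkhoff's theorem, $\mu_a$ is a full measure and $h_{\rm top}(C_a)=E(a)$. For $a=\alpha$, the ratios $a_{j+1}/a_j$ lie in $(0,\frac12)$, so $0<E(\alpha)<\log2$.

**Part (b): $\alpha\notin\mathcal W$.** Suppose that $a\in\mathcal W(R)$, with $q^N$ and $\nu_N$ as in Section 2. For any strictly decreasing probability vector $a'$, testing the variational principle on $\mu_{a'}$ gives
$$
E(a')-R\|a'-a\|_1\le P(\psi_{q^N})=h(\nu_N)\le H_N\to E(a).
$$
Take $a'=(a+tkv_k)/(1+tk)$ with $t>0$. Then $\|a'-a\|_1\le2tk/(1+tk)$. The expression $E$ is homogeneous of degree one, so
$$
E(a+tkv_k)\le E(a)+tk\,(E(a)+2R).
$$
Adding $tkv_k$ increases $a_1$ and $d_k$ by $t$ and leaves the other $d_j$ unchanged. Differentiating at $t=0$ gives
$$
\log(a_1/d_k)\le k(\log2+2R).
$$
Hence $a_k\ge d_k\ge a_1e^{-k(\log2+2R)}$ for all $k$. This fails for $a_k=c\,4^{-2^k}$. ∎

## References

[B1] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).

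[B2] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BKL] J. Buzzi, B. Kloeckner, R. Leplaideur, *Nonlinear thermodynamical formalism*, arXiv:2002.00576.

[BS] L. Barreira, B. Saussol, *Variational principles and mixed multifractal spectra*, Trans. Amer. Math. Soc. 353 (2001).

[BSS] L. Barreira, B. Saussol, J. Schmeling, *Higher-dimensional multifractal analysis*, J. Math. Pures Appl. 81 (2002).

[Cl] V. Climenhaga, *Topological pressure of simultaneous level sets*, Nonlinearity 26 (2013); arXiv:1108.0063.

[Co] H. Comman, *Entropy approximation versus uniqueness of equilibrium for a dense affine space of continuous functions*, arXiv:1512.00938.

[FLP] A. Fan, L. Liao, J. Peyrière, *Generic points in systems of specification and Banach valued Birkhoff ergodic average*, Discrete Contin. Dyn. Syst. 21 (2008); arXiv:0802.3434.

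[H] C. E. Holanda, *Ergodic full measures and entropy spectrum for countable observables on compact spaces*, arXiv:2611.04404.

[K] G. Keller, *Equilibrium States in Ergodic Theory*, Cambridge University Press, 1998.

[PS] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007).

[TV] F. Takens, E. Verbitskiy, *On the variational principle for the topological entropy of certain non-compact sets*, Ergodic Theory Dynam. Systems 23 (2003).

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
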